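\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\let\eps=\varepsilon
\let\rho=\varrho
\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Tight Hamilton cycles in cherry-quasirandom $3$-graphs\\ via a random pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Aigner-Horev and Levy that sufficiently large cherry-dense $3$-graphs with minimum $2$-degree $\Omega(n)$ have a tight Hamilton cycle. The proof needs only minimum $1$-degree $\Omega(n^2)$, so it also yields the strengthening due to Gan and Han and to Ara\'ujo, Piga, and Schacht.

In place of the absorbing-path method, we pair the vertices at random and find a directed Hamilton cycle through the pairs by a longest-cycle argument.
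\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n \geq 3$ vertices. We are concerned with counterparts of this result for $3$-uniform hypergraphs, or {\em $3$-graphs}. A {\em tight Hamilton cycle} of a $3$-graph $H$ is a cyclic ordering of $V(H)$ in which any three consecutive vertices form an edge. The {\em minimum $1$-degree} $\delta(H)$ is the least number of edges containing a vertex, and the {\em minimum $2$-degree} $\delta_2(H)$ is the least number of edges containing two distinct vertices. The degree thresholds for tight Hamiltonicity are $(1/2+o(1))n$ for $\delta_2(H)$, by~\cite{RRS}, and $(5/9+o(1))\binom{n}{2}$ for $\delta(H)$, by~\cite{RRRSS}.

Far smaller degrees may suffice when the edges are well distributed. This was shown for loose Hamilton cycles in~\cite{LMM}, and for tight ones in~\cite{AHL} under the following stronger hypothesis. For $\vec G_1,\vec G_2 \subseteq V(H) \times V(H)$, put
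$$
\cP_2(\vec G_1,\vec G_2) := \{(x,y,z) : (x,y) \in \vec G_1,\ (y,z) \in \vec G_2\}.
$$
Call an $n$-vertex $3$-graph $H$ {\em $(\rho,d)_\wedge$-dense}, or informally {\em cherry-dense}, if all such $\vec G_1,\vec G_2$ satisfy
\begin{equation}\label{eq:cherry}
\big|\{(x,y,z) \in \cP_2(\vec G_1,\vec G_2) : \{x,y,z\} \in E(H)\}\big| \geq d\,|\cP_2(\vec G_1,\vec G_2)| - \rho n^3.
\end{equation}
The main theorem of Aigner-Horev and Levy is the following.

\begin{theorem}[\cite{AHL}]\label{thm:two}
Given $d,\alpha \in (0,1]$, there are $\rho>0$ and $n_0$ such that every $(\rho,d)_\wedge$-dense $3$-graph $H$ on $n \geq n_0$ vertices with $\delta_2(H) \geq \alpha(n-2)$ has a tight Hamilton cycle.
\end{theorem}

In~\cite{AHL} the same conclusion is also reached from $\delta(H) \geq \alpha\binom{n-1}{2}$ when $\alpha+d>1$, and the last restriction is conjectured to be superfluous. Gan and Han~\cite{GH} and, independently, Ara\'ujo, Piga, and Schacht~\cite{APS} confirmed this. An extension to all uniformities appears in~\cite{APS2}; for weaker notions of denseness, see~\cite{APS,CHL,LWZ,Shu}.

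\subsection{Our results}

We give a new proof of Theorem~\ref{thm:two}, in the stronger form established in~\cite{APS,GH}.

\begin{theorem}\label{thm:one}
Given $d,\alpha \in (0,1]$, there are $\rho>0$ and $n_0$ such that every $(\rho,d)_\wedge$-dense $3$-graph $H$ on $n \geq n_0$ vertices with $\delta(H) \geq \alpha\binom{n-1}{2}$ has a tight Hamilton cycle.
\end{theorem}

Since $\delta(H) \geq (n-1)\delta_2(H)/2$, Theorem~\ref{thm:one} contains both main results of~\cite{AHL}. The only outside result used in its proof is Azuma's inequality for random permutations.

\subsection{Our approach}

The proofs in~\cite{AHL,APS,APS2,GH} all follow the absorbing-path method of~\cite{RRS}. One proves a connecting lemma, finds absorbers for every vertex, strings these into an absorbing path, covers most other vertices by a few paths, and joins all the paths through a reservoir. The short note~\cite{GH} imports its connecting lemma, its count of absorbers, and its path-cover lemma from~\cite{AHL}.

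We replace this scheme by a single random choice, which turns the problem into an elementary one about digraphs. For a $3$-graph $H$ with vertex set $V$, let $D_H$ be the digraph on $V^2 = V \times V$ in which
$$
(x,y) \to (z,w) \quad\text{if and only if}\quad \{x,y,z\},\{y,z,w\} \in E(H).
$$
This digraph has no loops. In a digraph, $e(P,Q)$ denotes the number of arcs from $P$ to $Q$, and $N^+(p)$ and $N^-(p)$ denote the out- and in-neighbourhood of $p$. We write $N^+(S) := \bigcup_{p \in S}N^+(p)$. When speaking of arcs from one set to another, we always allow the two sets to intersect.

The proof rests on three lemmas. The first says that $D_H$ is dense between any two large sets; cherry-denseness is used nowhere else.

\begin{lemma}[\textbf{Density lemma}]\label{lem:density}
Let $d,\rho \in (0,1]$, and let $H$ be a $(\rho,d)_\wedge$-dense $3$-graph on an $n$-element set $V$. Then, in $D_H$, all $P,Q \subseteq V^2$ satisfy $e(P,Q) \geq d^2|P||Q| - 2\rho n^4$.
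\end{lemma}

A {\em pairing} of $V$ is a set $\{(v_1,v_2),(v_3,v_4),\ldots,(v_{2m-1},v_{2m})\}$, where $v_1,\ldots,v_n$ is an ordering of $V$ and $m := \lfloor n/2 \rfloor$. For $F \subseteq V^2$, write $\mu(F) := |F|/n^2$. The second lemma supplies a pairing in which large sets are still joined by an arc.

\begin{lemma}[\textbf{Pairing lemma}]\label{lem:pairing}
Let $\beta,\eps>0$, and let $n=|V|$ be sufficiently large in terms of $\beta$ and $\eps$. Let $D$ be a digraph on $V^2$ in which $e(P,Q) > \beta n^4$ whenever $\mu(P),\mu(Q) \geq \eps$, and let $\F$ be a family of at most $n^3$ subsets of $V^2$. Then, $V$ has a pairing $M$ such that
\begin{enumerate}
\item[(M.1)] $\big||M \cap F| - \mu(F)m\big| \leq \eps m$ for every $F \in \F$, and
\item[(M.2)] $D$ has an arc from $A$ to $B$ whenever $A,B \subseteq M$ and $|A|,|B| \geq 2\eps m$.
\end{enumerate}
\end{lemma}

The third lemma converts such a property into a Hamilton cycle.

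\begin{lemma}[\textbf{Digraph lemma}]\label{lem:digraph}
Let $k$ be a positive integer, and let $G$ be a non-empty loopless digraph with all in- and out-degrees at least $10k$. If $G$ has an arc from $A$ to $B$ whenever $A,B \subseteq V(G)$ and $|A|,|B| \geq k$, then $G$ has a directed Hamilton cycle.
\end{lemma}

For even $n$, a directed Hamilton cycle of $D_H[M]$ spells out a tight Hamilton cycle of $H$. In the setting of Theorem~\ref{thm:two}, every pair of distinct vertices has in- and out-degree $\Omega(n^2)$ in $D_H$, and the three lemmas produce such a cycle directly. To accommodate odd $n$ and the weaker degree condition, we discard the few pairs of $M$ having small degree and append each uncovered vertex to one of the remaining pairs. This is done in~\S~\ref{sec:main}.

Each ingredient has a precedent. Passing to the digraph on a random pairing is an idea of Frieze, Krivelevich, and Loh~\cite{FKL}. They used it to pack tight Hamilton cycles under a much stronger pseudorandomness hypothesis, imposed on every small tuple of vertices. Lemma~\ref{lem:density} is the usual edge-by-edge counting argument. Lemma~\ref{lem:pairing} uses the fingerprint idea of Kleitman and Winston~\cite{KW}; related inheritance statements occur in property testing~\cite{GGR} and, for expansion in digraphs, in~\cite{DeB}. Lemma~\ref{lem:digraph} is a weak form of a theorem of Krivelevich, Kwan, and Sudakov~\cite[Theorem~2]{KKS}. We prove it in full, using the depth-first search argument of~\cite{BKS} and one rerouting of a cycle. Our contribution is to show that these tools suffice for Theorem~\ref{thm:one}.

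\medskip
\noindent\textsc{Constants.} The proof shows that $\rho = 10^{-8}\min\{\alpha,d\}^6$ is admissible in both theorems. We make no attempt to optimise this value.

\section{The density lemma}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $W_0$ be the set of quadruples $(x,y,z,w)$ with $(x,y) \in P$ and $(z,w) \in Q$. Let $W_1$ consist of the members of $W_0$ with $\{x,y,z\} \in E(H)$, and let $W_2$ consist of the members of $W_1$ with $\{y,z,w\} \in E(H)$. Thus $|W_0| = |P||Q|$ and $|W_2| = e(P,Q)$.

For a fixed $w$, the triples $(x,y,z)$ with $(x,y,z,w) \in W_0$ form the set
$$
\cP_2\big(P,\ \{(y,z) \in V^2 : (z,w) \in Q\}\big).
$$
Applying~\eqref{eq:cherry} and summing over $w$ gives $|W_1| \geq d|W_0| - \rho n^4$. For a fixed $x$, the triples $(y,z,w)$ with $(x,y,z,w) \in W_1$ form the set
$$
\cP_2\big(\{(y,z) \in V^2 : (x,y) \in P,\ \{x,y,z\} \in E(H)\},\ Q\big).
$$
Applying~\eqref{eq:cherry} and summing over $x$ gives $|W_2| \geq d|W_1| - \rho n^4 \geq d^2|W_0| - 2\rho n^4$.
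\end{proof}

\section{The pairing lemma}

We use the following standard form of Azuma's inequality (see~\cite[\S~3.2]{McD} or~\cite[Fact~2.3]{FKL}). Let $X$ be a function of a uniformly random ordering of $n$ elements, and suppose that swapping any two elements changes $X$ by at most $2$. Then, for every $t>0$,
\begin{equation}\label{eq:azuma}
\mathbb{P}\big(|X - \Ex X| \geq t\big) \leq 2\exp\big(-t^2/(8n)\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:pairing}]
For each $S \subseteq V^2$ with $|S| \leq 1/\beta$, define
$$
Q_S := V^2 \sm N^+(S) \quad\text{and}\quad P_S := \{p \in V^2 : |N^+(p) \cap Q_S| < \beta n^2\}.
$$
As $e(P_S,Q_S) \leq \beta n^4$, the hypothesis on $D$ gives
\begin{equation}\label{eq:small}
\min\{\mu(P_S),\mu(Q_S)\} < \eps.
\end{equation}
Add all the sets $P_S$ and $Q_S$ to $\F$; its size remains polynomial in $n$.

Let $M$ be the pairing defined by a uniformly random ordering of $V$, and let $F \in \F$. Each of the $m$ pairs of $M$ is uniformly distributed over the ordered pairs of distinct vertices, so its probability of lying in $F$ is within $1/n$ of $\mu(F)$. Hence, $X := |M \cap F|$ satisfies $|\Ex X - \mu(F)m| \leq 1$. A swap affects at most two pairs, so by~\eqref{eq:azuma} the estimate in (M.1) fails for $F$ with probability $e^{-\Omega(n)}$. By the union bound, we may fix an $M$ satisfying (M.1) for the enlarged family.

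To verify (M.2), suppose that $A,B \subseteq M$ and that there is no arc from $A$ to $B$. Choose $S \subseteq A$ maximal subject to $|N^+(S)| \geq \beta n^2|S|$; the empty set meets this condition. Then, $|S| \leq 1/\beta$. No member of $S$ has an out-neighbour in $Q_S$, and by maximality each member of $A \sm S$ has fewer than $\beta n^2$ out-neighbours there. Thus $A \subseteq P_S$. Moreover, $B \subseteq Q_S$, as there is no arc from $S$ to $B$. Now~\eqref{eq:small} and (M.1) yield
\[
\min\{|A|,|B|\} \leq \min\{|M \cap P_S|,|M \cap Q_S|\} < 2\eps m. \qedhere
\]
\end{proof}

\section{The digraph lemma}

All paths and cycles in this section are directed.

\begin{proof}[Proof of Lemma~\ref{lem:digraph}]
We first find a long cycle. Maintain a partition of $V(G)$ into a set $S$, a path $R$, and a set $T$, starting with $T = V(G)$. If $R$ is empty, start it with a vertex of $T$. If the last vertex of $R$ has an out-neighbour in $T$, move one such out-neighbour to the end of $R$. Otherwise, move the last vertex of $R$ to $S$. There is never an arc from $S$ to $T$, and each move lowers $|T|-|S|$ by one. At some moment, then, $|S|=|T|$, and both are smaller than $k$. An arc from the last $k$ vertices of $R$ to its first $k$ vertices now closes a cycle missing fewer than $4k$ vertices of $G$.

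Let $C$ be a longest cycle, and suppose that it misses a vertex $v$. Then, $v$ has at least $6k$ in-neighbours and at least $6k$ out-neighbours on $C$. Cut $C$ into two segments, each containing at least $k$ in-neighbours of $v$. One of them contains at least $3k$ out-neighbours of $v$; write $C = c_1 \ldots c_\ell$ so that this segment comes second. Let $I$ be the set of indices of $k$ in-neighbours of $v$ in the first segment, and let $J$ be the set of indices of the first $k$ out-neighbours of $v$ in the second. Then,
$$
\max I < \min J \quad\text{and}\quad \max J \leq \ell-2k.
$$

Fewer than $k$ vertices send no arc to $\{c_{i+1} : i \in I\}$, and fewer than $k$ vertices receive no arc from $\{c_{j-1} : j \in J\}$. Consequently, one of the $2k$ indices $h$ with $\ell-2k \leq h < \ell$ satisfies
$$
c_h \to c_{i+1} \quad\text{and}\quad c_{j-1} \to c_{h+1} \qquad\text{for some $i \in I$ and $j \in J$.}
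$$
Here $i<j \leq h$. Also $j \neq i+1$, for otherwise $v$ could be inserted between $c_i$ and $c_{i+1}$. But now
$$
(c_1 \ldots c_i)\; v\; (c_j \ldots c_h)\,(c_{i+1} \ldots c_{j-1})\,(c_{h+1} \ldots c_\ell)
$$
is a cycle longer than $C$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Given $d$ and $\alpha$, set
$$
\gamma := \min\{\alpha,d\}^2/9, \qquad \eps := \gamma/200, \qquad \rho := \gamma\eps^2.
$$
Let $n$ be sufficiently large, let $H$ be as in the theorem, and write $V := V(H)$ and $D := D_H$. If $\mu(P),\mu(Q) \geq \eps$, then $\rho n^4 \leq \gamma|P||Q|$, so Lemma~\ref{lem:density} gives
\begin{equation}\label{eq:dense}
e(P,Q) \geq (d^2-2\gamma)|P||Q| > \gamma|P||Q| \geq \rho n^4.
\end{equation}

\medskip
\noindent\textsc{The pairing.}
Let $Z$ be the set of pairs whose in-degree or out-degree in $D$ is below $\gamma n^2$. The set $P$ of pairs with out-degree below $\gamma n^2$ satisfies $e(P,V^2) \leq \gamma|P||V^2|$, so $\mu(P)<\eps$ by~\eqref{eq:dense}. The same argument applies to in-degrees, and thus $\mu(Z) < 2\eps$.

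For $v \in V$, consider the graph on $V \sm \{v\}$ whose edges are the pairs $xy$ with $\{x,y,v\} \in E(H)$. It has at least $\alpha\binom{n-1}{2} > (n-1)\alpha n/3$ edges. Repeatedly deleting vertices of degree below $\alpha n/3$ therefore leaves a non-empty subgraph $K_v$ of minimum degree at least $\alpha n/3$. Put $F_v := \{(x,y) : xy \in E(K_v)\}$. Every walk $y,z,w$ in $K_v$ gives an arc $(y,v) \to (z,w)$ of $D$. As $(\alpha n/3)^2 \geq \gamma n^2$, we obtain
\begin{equation}\label{eq:link}
\mu(F_v) \geq \gamma, \quad\text{and}\quad \mu\big(N^+((y,v))\big) \geq \gamma \ \text{ for every } (x,y) \in F_v.
\end{equation}

By~\eqref{eq:dense}, Lemma~\ref{lem:pairing} applies to $D$ with $\beta = \rho$. Let $M$ be the pairing it provides for the family consisting of $Z$, the sets $F_v$ for $v \in V$, and the sets $N^+(p)$ and $N^-(p)$ for $p \in V^2$.

\medskip
\noindent\textsc{The blocks.}
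By (M.1), $|M \cap Z| \leq 3\eps m$. Hence, the set $U$ of vertices not covered by $M \sm Z$ has size at most $6\eps m+1 \leq 7\eps m$. By~\eqref{eq:link} and (M.1), every $v \in U$ satisfies
$$
|(M \sm Z) \cap F_v| \geq (\gamma-4\eps)m \geq |U|.
$$
We may thus greedily assign to each $v \in U$ its own pair $(x,y) \in (M \sm Z) \cap F_v$, and extend that pair to the triple $(x,y,v)$. Each such triple is an edge of $H$. Let $M_0$ consist of the pairs of $M \sm Z$ that were not extended, so that $|M \sm M_0| \leq 10\eps m$. Call the triples and the members of $M_0$ {\em blocks}. The blocks partition $V$.

\medskip
\noindent\textsc{The cycle.}
The {\em first pair} and the {\em last pair} of a block consist of its first two and its last two vertices, respectively. Let $G$ be the digraph on the blocks with an arc from $b$ to $b' \neq b$ whenever $D$ has an arc from the last pair of $b$ to the first pair of $b'$. We check that Lemma~\ref{lem:digraph} applies to $G$ with $k := \lceil 9\eps m \rceil$.

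By the definition of $Z$ and by~\eqref{eq:link}, the first pair of every block has in-degree at least $\gamma n^2$ in $D$, and its last pair has out-degree at least $\gamma n^2$. Counting only neighbours in $M_0$, and recalling that $D$ has no loops, we see from (M.1) that all in- and out-degrees of $G$ are at least
$$
(\gamma-\eps)m - |M \sm M_0| \geq 189\eps m \geq 10k.
$$
Next, at most $7\eps m$ blocks are triples, so any $k$ blocks include at least $2\eps m$ members of $M_0$. By (M.2), $G$ has an arc from any set of $k$ blocks to any set of $k$ blocks.

Therefore, $G$ has a directed Hamilton cycle. Writing out the blocks along it gives a cyclic ordering of $V$. Every block has two or three vertices. So any three consecutive vertices either form a block, or lie within the last pair of one block and the first pair of the next. In both cases they form an edge of $H$, and the ordering is a tight Hamilton cycle.
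\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} E.~Aigner-Horev and G.~Levy, \emph{Tight Hamilton cycles in cherry-quasirandom $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{30} (2021), 412--443.

\bibitem{APS} P.~Ara\'ujo, S.~Piga, and M.~Schacht, \emph{Localized codegree conditions for tight Hamilton cycles in $3$-uniform hypergraphs}, SIAM J. Discrete Math. \textbf{36} (2022), 147--169.

\bibitem{APS2} P.~Ara\'ujo, S.~Piga, and M.~Schacht, \emph{A generalisation of Dirac's theorem to uniformly dense hypergraphs}, arXiv:2612.37823.

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov, \emph{Long cycles in subgraphs of (pseudo)random directed graphs}, J. Graph Theory \textbf{70} (2012), 284--296.

\bibitem{CHL} Y.~Chen, J.~Han, and X.~Liu, \emph{Tight Hamiltonian cycles in uniformly dense $3$-graphs}, arXiv:2608.14338.

\bibitem{DeB} L.~DeBiasio, \emph{Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof}, arXiv:2610.09072.

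\bibitem{Dirac} G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{FKL} A.~Frieze, M.~Krivelevich, and P.-S. Loh, \emph{Packing tight Hamilton cycles in $3$-uniform hypergraphs}, Random Structures Algorithms \textbf{40} (2012), 269--300.

\bibitem{GH} L.~Gan and J.~Han, \emph{Hamiltonicity in cherry-quasirandom $3$-graphs}, arXiv:2004.12518.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser, and D.~Ron, \emph{Property testing and its connection to learning and approximation}, J. ACM \textbf{45} (1998), 653--750.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{KKS} M.~Krivelevich, M.~Kwan, and B.~Sudakov, \emph{Cycles and matchings in randomly perturbed digraphs and hypergraphs}, Combin. Probab. Comput. \textbf{25} (2016), 909--927.

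\bibitem{LMM} J.~Lenz, D.~Mubayi, and R.~Mycroft, \emph{Hamilton cycles in quasirandom hypergraphs}, Random Structures Algorithms \textbf{49} (2016), 363--378.

\bibitem{LWZ} H.~Lin, G.~Wang, and W.~Zhou, \emph{Sharp diagonal thresholds for tight Hamilton cycles in uniformly dense $3$-graphs}, arXiv:2607.23748.

\bibitem{McD} C.~McDiarmid, \emph{Concentration}, Probabilistic Methods for Algorithmic Discrete Mathematics, Springer, 1998, pp.~195--248.

\bibitem{RRRSS} C.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht, and E.~Szemer\'edi, \emph{Minimum vertex degree condition for tight Hamiltonian cycles in $3$-uniform hypergraphs}, Proc. London Math. Soc. (3) \textbf{119} (2019), 409--439.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Shu} X.~Shu, \emph{Tight Hamilton cycles in linearly quasirandom $3$-graphs}, arXiv:2607.21568.

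\end{thebibliography}

\end{document}
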